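\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\kk}{\Bbbk}
\newcommand{\CO}{\mathcal O}
\newcommand{\CL}{\mathcal L}
\newcommand{\BF}{\mathbb F}
\newcommand{\N}{\mathsf N}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bmm}{\mathbf m}
\newcommand{\bk}{\mathbf k}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bu}{\mathbf u}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\eu}{\mathsf{eu}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\mov}{\mathrm{mov}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Res}{Res}
\allowdisplaybreaks

\begin{document}
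\title[A short proof of the Bethe root formula]{A short proof of the Bethe root formula for stable pairs on local curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schimpf expressed every descendent stable pair invariant of a local curve as a sum over solutions of Bethe equations. We give a short proof of this formula for all genera, degrees and insertions. We cut out the torus-fixed loci by a vector bundle on a product of symmetric powers of the curve, with one factor for each box of a Young diagram. Once this bundle is given an auxiliary equivariant weight, the formula follows from a Gaussian integral and one Lagrange inversion. An elementary change of variables lets us remove the weight, and it also proves existence and uniqueness of the Bethe roots.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context}
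Let $C$ be a smooth connected projective complex curve of genus $g$, let $L_1,L_2$ be line bundles on $C$ of degrees $l_1,l_2$, and let $X=\mathrm{Tot}_C(L_1\oplus L_2)$. The torus $T=(\mathbb C^*)^2$ scales the two summands. We regard $L_r$ as an equivariant bundle with $c_1(L_r)=t_r+l_r\pt$, and we put $\kk=\mathbb Q(t_1,t_2)$.

Write $P_n(X,d)$ for the moduli space \cite{PT} of stable pairs $\CO_X\to F$ of class $d[C]$ with $\chi(F)=n$. Let $\BF$ be the universal sheaf on $X\times P_n(X,d)$ and $\pi_P$ the second projection. A class $\gamma\in H^*(C)$ has descendents
\[
\ch_z(\gamma)=\sum_{k\geq0}z^k\,\pi_{P*}\big(\ch_k(\BF)\cdot\gamma\big).
\]
The invariant of a product $\tau$ of descendents is defined by virtual localization \cite{GP}:
\begin{equation}\label{eq:invariant}
\langle\tau\rangle^X_d=\sum_{n\in\mathbb Z}p^n\int_{[P_n(X,d)^T]^{\vir}}\frac{\tau}{e(N^{\vir})}.
\end{equation}
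Schimpf \cite[Theorem 1.8]{Sch} found a closed formula for all of these series and applied it to their rationality, functional equation and poles. Our purpose is to give a simpler proof of that formula. No result of \cite{Sch} is used.

\subsection{Bethe roots}
For variables $\bY=(Y_1,\dots,Y_d)$ put
\begin{equation}\label{eq:F}
F_i=\frac{Y_i}{t_1+t_2-Y_i}\prod_{j\neq i}
\frac{(Y_i-Y_j+t_1)(Y_i-Y_j+t_2)(Y_i-Y_j-t_1-t_2)}{(Y_i-Y_j-t_1)(Y_i-Y_j-t_2)(Y_i-Y_j+t_1+t_2)}.
\end{equation}
The \emph{Bethe equations} are $F_1=\dots=F_d=p$. Let $K$ be the field of Puiseux series in $p$ over $\overline{\kk}$, with its valuation $\nu$. A point of $K^d$ is \emph{admissible} if none of the linear factors in \eqref{eq:F} vanishes there. By symmetry we may label the variables by the boxes $(i,j)$, $0\leq j<\lambda_i$, of a partition $\lambda=(\lambda_0\geq\lambda_1\geq\cdots)$ of $d$.

\begin{theorem}[{\cite[Theorem 1.4(1)]{Sch}}]\label{thm:roots}
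For each $\lambda\vdash d$ the Bethe equations have exactly one admissible solution $\bY^\lambda$ over $K$ with $\nu(Y^\lambda_{ij}+it_1+jt_2)>0$ for all $(i,j)\in\lambda$. Its entries lie in $\kk[[p]]$.
\end{theorem}

These solutions are the \emph{Bethe roots}. We reprove Theorem \ref{thm:roots} along the way.

\subsection{The main Theorem}
Set
\[
M_{ij}=\frac{\partial\log F_j}{\partial Y_i},\qquad
\nabla_i=\sum_j(M^{-1})_{ij}\frac{\partial}{\partial Y_j},\qquad
\mathfrak B(t)=\frac1{e^t-1}-\frac1t,
\]
\[
E(z,Y)=\frac{(1-e^{-t_1z})(1-e^{-t_2z})}{t_1t_2}\,e^{zY},\qquad E(z,\bY)=\sum_iE(z,Y_i),
\]
and, for $r=1,2$,
\begin{align*}
A&=\det M\cdot\prod_iY_i(t_1+t_2-Y_i)\prod_{\substack{i,j;\ a,b\in\{0,1\}\\(a,b,i-j)\neq(0,0,0)}}(at_1+bt_2+Y_i-Y_j)^{(-1)^{a+b+1}},\\
B_r&=\prod_i\frac1{t_1+t_2-Y_i}\prod_{i,j}\frac{t_1+t_2+Y_i-Y_j}{t_r+Y_i-Y_j}.
\end{align*}
For tuples $\mathbf z,\mathbf w$ of length $c$ and $\mathbf x$ of length $n$ define
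\[
(\mathbf z,\mathbf w;\mathbf x)=(-1)^n\sum_{\mathbf i,\mathbf j,\mathbf h}\det\big((M^{-1})_{\mathbf{ih},\mathbf{jh}}\big)
\prod_{r=1}^cz_rw_rE(z_r,Y_{i_r})E(w_r,Y_{j_r})\prod_{r=1}^nx_rE(x_r,Y_{h_r}).
\]
Here $\mathbf i,\mathbf j\in\{1,\dots,d\}^c$ and $\mathbf h\in\{1,\dots,d\}^n$. The concatenations $\mathbf{ih}$ and $\mathbf{jh}$ list the rows and the columns of the minor.

Choose a symplectic basis $\alpha_s,\beta_s$ $(1\leq s\leq g)$ of $H^1(C,\mathbb Z)$, with $\alpha_s\beta_s=\pt$. Let $\tau$ be a product of descendents of the classes $1,\alpha_s,\beta_s,\pt$. Its \emph{formal bracket} $\langle\tau\rangle^{\mathrm{form}}_d$ is zero if, for some $s$, the classes $\alpha_s$ and $\beta_s$ occur a different number of times. Otherwise we use supercommutativity to bring $\tau$ into the form
\begin{equation}\label{eq:tau}
\tau=\prod_{r=1}^a\ch_{x_r}(1)\prod_{r=1}^b\ch_{y_r}(\pt)\prod_{s=1}^g\prod_{r=1}^{c_s}\ch_{z^s_r}(\alpha_s)\,\ch_{w^s_r}(\beta_s)
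\end{equation}
and set
\begin{equation}\label{eq:form}
\begin{split}
\langle\tau\rangle^{\mathrm{form}}_d={}&x_1\cdots x_a\sum_{\substack{S_{-1}\sqcup\dots\sqcup S_g=\{1,\dots,a\}\\ 1\leq i_r\leq d\ \text{for } r\in S_{-1}}}
\Big(\prod_{r\in S_{-1}}\nabla_{i_r}\Big)\bigg[A^{g-1}B_1^{l_1}B_2^{l_2}\prod_{r\in S_{-1}}E(x_r,Y_{i_r})\\
&\cdot\prod_{r\in S_0}\big(l_1\mathfrak B(x_rt_1)+l_2\mathfrak B(x_rt_2)\big)E(x_r,\bY)
\prod_{r=1}^bE(y_r,\bY)\prod_{s=1}^g(\mathbf z^s,\mathbf w^s;\mathbf x_{S_s})\bigg].
\end{split}
\end{equation}
The $\nabla_i$ commute, being the coordinate vector fields of the functions $\log F_i$. The bracket is a power series in the descendent variables whose coefficients are symmetric elements of $\kk(\bY)$.

\begin{theorem}[{\cite[Theorem 1.8]{Sch}}]\label{thm:main}
The coefficients of $\langle\tau\rangle^{\mathrm{form}}_d$ are regular at every Bethe root, and
\[
\langle\tau\rangle^X_d=p^{d(1-g)}\sum_{\lambda\vdash d}\langle\tau\rangle^{\mathrm{form}}_d\Big|_{\bY=\bY^\lambda}.
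\]
\end{theorem}

\begin{remark}
For $d=1$ the root is $(t_1+t_2)p/(1+p)$, and there $A=t_1t_2$ and $B_r=(1+p)/t_r$. For the resolved conifold and $\tau=1$ one recovers $p/(1+p)^2$.
\end{remark}

\subsection{Content}
The fixed loci in \eqref{eq:invariant} are Monavari's double nested Hilbert schemes \cite{Mo1}. The proof in \cite{Sch} determines their irreducible components, integrates over each component, and applies Lagrange inversion with one variable for every connected skew shape in $\lambda$. Returning to the $d$ variables $\bY$ then takes an explicit inversion formula, a Jacobian computed by the matrix-tree theorem, and a comparison of two Jacobian matrices of different sizes \cite[Section 6]{Sch}. We work with $d$ variables throughout, and so need neither the components nor these three steps.

In Section \ref{sec:zero} we impose the nesting along rows first. This leaves a product of $d$ symmetric powers, in which the nesting along columns is the vanishing of a section of a bundle $W$. In Section \ref{sec:fixed} we transfer \eqref{eq:invariant} to this product and give $W$ an auxiliary weight $\epsilon$. Section \ref{sec:main} evaluates the resulting series and proves Theorem \ref{thm:main}. It uses one statement about the $\epsilon$-deformed Bethe equations, which is proved, together with Theorem \ref{thm:roots}, in Section \ref{sec:bethe}.

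\subsection{Related work}
Both theorems are due to Schimpf. The plan of combining localization, symmetric powers and Lagrange inversion also follows \cite{Sch}, as does the use of one variable $p_\Box$ per box to handle descendents of $1$. Marian and Oprea \cite{MO} used such a plan for Quot schemes, and Ontani, Sinha and Xu \cite{OSX} for Hyperquot schemes.

Monavari \cite{Mo1} described the fixed loci and their virtual tangent bundles. He realized them as zero loci in a larger product, with a factor for each pair of adjacent boxes, and matched the two virtual classes. We make the same comparison for our smaller presentation. See \cite{GLMRS} for the geometry of these schemes and \cite{Mo2} for $K$-theoretic invariants of local curves.

The integration formulas of Section \ref{sec:sym} are classical \cite{Mac,ACGH}. Writing the genus dependence as a Gaussian integral in odd variables is a device from the physics literature, see for example \cite{BZ}. What we add is the presentation in Proposition \ref{prop:zero}, the deformation \eqref{eq:Neps}, and the coordinates of Section \ref{sec:bethe}.

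\section{Double nested Hilbert schemes as zero loci}\label{sec:zero}

\subsection{Notation}
Fix $\lambda\vdash d$, with $\lambda_i=0$ beyond the last row, and let $\lambda^+$ be the set of boxes $(i,j)\in\lambda$ with $i\geq1$. Every projection $C\times S\to S$ is called $\pi$. For $\bmm\in\mathbb Z_{\geq0}^\lambda$ let
\[
C^{(\bmm)}=\prod_{\Box\in\lambda}C^{(m_\Box)}
\]
be the product of symmetric powers, with universal divisors $H_\Box\subset C\times C^{(\bmm)}$. Put $D_{ij}=H_{i0}+\dots+H_{ij}$ and $D_{i,-1}=0$.

\subsection{Double nested Hilbert schemes}
The double nested Hilbert scheme $\mathrm{Hilb}^\lambda(C)$ parametrizes tuples $(D_\Box)_{\Box\in\lambda}$ of effective divisors on $C$, of any degrees, that increase along rows and along columns. Taking successive differences identifies the tuples that increase along rows with $\coprod_{\bmm}C^{(\bmm)}$. Hence $\mathrm{Hilb}^\lambda(C)=\coprod_{\bmm}Z_{\bmm}$, where $Z_{\bmm}\subset C^{(\bmm)}$ is the closed subscheme, possibly empty, over which $D_{i-1,j}\subset D_{ij}$ for all $(i,j)\in\lambda^+$.

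\begin{proposition}\label{prop:zero}
The scheme $Z_{\bmm}$ is the zero scheme of a section of a vector bundle $W$ on $C^{(\bmm)}$ with $K$-theory class
\[
W=\sum_{(i,j)\in\lambda^+}\big(R\pi_*\CO(D_{ij}-D_{i-1,j-1})-R\pi_*\CO(D_{ij}-D_{i-1,j})\big).
\]
\end{proposition}

\begin{proof}
Let $\eta_\Box$ be the canonical section of $\CO(H_\Box)$. Consider
\begin{gather*}
\Phi\colon\bigoplus_{(i,j)\in\lambda^+}\CO(D_{ij}-D_{i-1,j})\longrightarrow\bigoplus_{(i,j)\in\lambda^+}\CO(D_{ij}-D_{i-1,j-1}),\\
\Phi(f)_{ij}=\eta_{i-1,j}f_{ij}-\eta_{ij}f_{i,j-1},
\end{gather*}
where the second term is omitted for $j=0$. This map is triangular with diagonal entries $\eta_{i-1,j}$, so on each fibre of $\pi$ it is injective with cokernel of finite length. Therefore $\operatorname{coker}\Phi$ is flat over $C^{(\bmm)}$, its support is finite over $C^{(\bmm)}$, and $\Phi$ stays injective after any base change. Thus $W=\pi_*\operatorname{coker}\Phi$ is a vector bundle of the stated class whose formation commutes with base change.

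Let $\sigma$ be the section of the target of $\Phi$ with $\sigma_{i0}=\eta_{i0}$ and $\sigma_{ij}=0$ for $j>0$. The induced section of $W$ pulls back to zero along $S\to C^{(\bmm)}$ if and only if $\Phi(f)=\sigma$ has a solution on $C\times S$. The $\eta_\Box$ are non-zero-divisors there, so this equation is equivalent to
\[
\eta_{i-1,0}\cdots\eta_{i-1,j}\,f_{ij}=\eta_{i0}\cdots\eta_{ij}\qquad\text{for all }(i,j)\in\lambda^+.
\]
Such $f_{ij}$ exist exactly when $D_{i-1,j}\subset D_{ij}$ on $C\times S$.
\end{proof}

\section{The fixed loci and a deformation of their contribution}\label{sec:fixed}

On $C\times C^{(\bmm)}$ consider the equivariant line bundles
\[
V_{ij}=\CO(D_{ij})\otimes L_1^{-i}\otimes L_2^{-j},\qquad\text{of degree }\ k_{ij}=m_{i0}+\dots+m_{ij}-il_1-jl_2\ \text{ on }C.
\]
Pushing a fixed pair forward to $C$ and splitting it into weight spaces gives the following description.

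\begin{proposition}[{\cite[Proposition 3.1]{Mo1}}]\label{prop:fixed}
As schemes, $\coprod_nP_n(X,d)^T=\coprod_{\lambda\vdash d}\mathrm{Hilb}^\lambda(C)$. Over $Z_{\bmm}$ the pushforward of $\BF$ to $C\times Z_{\bmm}$ is $V=\bigoplus_\Box V_\Box$. In particular $n=d(1-g)+\sum_\Box k_\Box$.
\end{proposition}

We record line bundles by linear forms. Let an extra $\mathbb C^*$ act trivially on all spaces, and let $\mathbb C_\epsilon$ be its standard character, with Chern class $\epsilon$. To an integral linear form $\xi=\sum_\Box\xi_\Box Y_\Box+\xi_1t_1+\xi_2t_2+\xi_0\epsilon$ attach
\[
\CL_\xi=\bigotimes_\Box V_\Box^{\xi_\Box}\otimes L_1^{\xi_1}\otimes L_2^{\xi_2}\otimes\mathbb C_\epsilon^{\xi_0},\qquad
\deg\xi=\sum_\Box\xi_\Box k_\Box+\xi_1l_1+\xi_2l_2.
\]
A formal sum of symbols $[\xi]$ then defines a $K$-theory class. Introduce forms $u_{ij}$ for $(i,j)\in\lambda$ and $v_{ij}$ for $(i,j)\in\lambda^+$ by
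\begin{equation}\label{eq:uv}
Y_{ij}=-it_1-jt_2+u_{i0}+\dots+u_{ij},\qquad v_{ij}=\epsilon+t_1+Y_{ij}-Y_{i-1,j}.
\end{equation}
Then $\CL_{u_\Box}=\CO(H_\Box)$, the torus weight of $\CL_\xi$ is $\xi|_{\bu=0}$, and
\begin{equation}\label{eq:Weps}
W_\epsilon\coloneqq W\otimes\mathbb C_\epsilon=R\pi_*\sum_{(i,j)\in\lambda^+}\big([v_{ij}+u_{i-1,j}]-[v_{ij}]\big).
\end{equation}
Consider the formal sum
\[
\N=\sum_\Box\big([Y_\Box]+[t_1+t_2-Y_\Box]\big)-\sum_{\Box,\Box'}\ \sum_{a,b\in\{0,1\}}(-1)^{a+b}[at_1+bt_2+Y_\Box-Y_{\Box'}],
\]
with the $d$ terms $[0]$ omitted. Let $\N^{\mov}$ consist of its terms of non-zero weight, and define multiplicities $\mu_\xi$ by
\begin{equation}\label{eq:Neps}
\N_\epsilon=\sum_\xi\mu_\xi[\xi]\coloneqq\N^{\mov}+\sum_{\Box\in\lambda}[u_\Box]+\sum_{(i,j)\in\lambda^+}\big([v_{ij}]-[v_{ij}+u_{i-1,j}]\big).
\end{equation}
The purpose of $\epsilon$ is that the only forms of weight zero in $\N_\epsilon$ are the $d$ coordinates $u_\Box$.

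\begin{lemma}\label{lem:N}
Setting $\epsilon=0$ turns $\N_\epsilon$ into $\N$. It turns the rational functions
\[
\wt F_\Box=\prod_\xi\xi^{\mu_\xi\xi_\Box},\quad
\wt B_r=\prod_\xi\xi^{-\mu_\xi\xi_r},\quad
\wt M_{\Box\Box'}=\sum_\xi\mu_\xi\frac{\xi_\Box\xi_{\Box'}}{\xi},\quad
\wt A=\det\wt M\cdot\prod_\xi\xi^{\mu_\xi}
\]
into $F_\Box$, $B_r$, $M_{\Box\Box'}$ and $A$.
\end{lemma}

\begin{proof}
Let $\epsilon=0$. The terms of weight zero in $\N$ are $[Y_{00}]=[u_{00}]$ and those with $\Box=\Box'+(a,b)$. For $(a,b)=(0,1)$, $(1,0)$, $(1,1)$ these are, respectively, the $[u_{ij}]$ with $j\geq1$, the $[v_{ij}]$ with $i\geq1$, and the $-[v_{ij}+u_{i-1,j}]$ with $i,j\geq1$. The remaining terms of $\N_\epsilon-\N^{\mov}$ are $[u_{i0}]-[v_{i0}+u_{i-1,0}]=0$ for $i\geq1$.

The second assertion follows by inserting $\N$ and noting that $\wt M_{\Box\Box'}=\partial\log\wt F_{\Box'}/\partial Y_\Box$. As for the sign of $F_\Box$, each $\Box'\neq\Box$ contributes four quotients, one for each $(a,b)$. Each acquires a sign $-1$ when written in terms of $Y_\Box-Y_{\Box'}$ as in \eqref{eq:F}, so the signs cancel.
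\end{proof}

Let $\wt\tau$ be the class on $C^{(\bmm)}$ obtained from $\tau$ by replacing each $\ch_z(\gamma)$ with
\begin{equation}\label{eq:chtilde}
\wt\ch_z(\gamma)=\pi_*\bigg(\sum_\Box e^{zc_1(V_\Box)}\prod_{r=1}^2\frac{1-e^{-zc_1(L_r)}}{c_1(L_r)}\cdot\gamma\bigg).
\end{equation}
With independent variables $\bp=(p_\Box)_{\Box\in\lambda}$ define
\begin{equation}\label{eq:I}
I_\lambda(\wt\tau)=\sum_{\bmm}\bp^{\bk}\int_{C^{(\bmm)}}\frac{e(W_\epsilon)}{e(R\pi_*\N^{\mov})}\,\wt\tau.
\end{equation}
Since $W$ is a vector bundle, the coefficients of this series are polynomials in $\epsilon$. We may therefore apply the specialization
\[
\mathrm{sp}\colon\quad\epsilon\mapsto0,\qquad p_\Box\mapsto p.
\]

\begin{proposition}\label{prop:loc}
We have $\langle\tau\rangle^X_d=p^{d(1-g)}\sum_{\lambda\vdash d}\mathrm{sp}\,I_\lambda(\wt\tau)$.
\end{proposition}

\begin{proof}
Let $\iota\colon C\times Z_{\bmm}\to X\times Z_{\bmm}$ be the zero section. Filtering $\BF$ by the weight $i+j$ gives the associated graded sheaf $\iota_*V$. The Koszul resolution then gives, in $K$-theory,
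\[
\iota^*\BF=V(1-L_1^{-1})(1-L_2^{-1}),\qquad\BF^\vee=\iota_*(V^\vee L_1L_2).
\]
By the first identity and localization on $X$, the classes $\tau$ and $\wt\tau$ agree on $Z_{\bmm}$. Writing $\chi=R\pi_{P*}R\mathcal Hom$, the virtual tangent bundle of $P_n(X,d)$ restricts to
\begin{align*}
\chi(\CO,\BF)+\chi(\BF,\CO)-\chi(\BF,\BF)&=R\pi_*\big(V+V^\vee L_1L_2-V^\vee V(1-L_1)(1-L_2)\big)\\
&=R\pi_*\N-d\,R\pi_*\CO.
\end{align*}
Its moving part is $N^{\vir}=R\pi_*\N^{\mov}$. By Lemma \ref{lem:N} and \eqref{eq:Weps}, its fixed part is
\[
\sum_\Box R\pi_*\big(\CO(H_\Box)-\CO\big)-W=T_{C^{(\bmm)}}-W.
\]
This is also the virtual tangent class of $Z_{\bmm}$ as the zero scheme in Proposition \ref{prop:zero}.

By Siebert's formula \cite[Theorem 4.6]{Si}, the virtual class of a perfect obstruction theory on a projective scheme depends only on the scheme and on the $K$-theory class of the obstruction theory. So $[Z_{\bmm}]^{\vir}$ is the localized Euler class of $W$. Its pushforward to $C^{(\bmm)}$ is $e(W)\cap[C^{(\bmm)}]$, also when $Z_{\bmm}$ is empty \cite[Section 14.1]{Fu}. Now use Proposition \ref{prop:fixed} and the projection formula.
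\end{proof}

\section{The main computation}\label{sec:main}

\subsection{Integrals over symmetric powers}\label{sec:sym}
We identify $u_\Box$ with the K\"unneth component of $[H_\Box]$ in $H^2(C^{(\bmm)})$. By \eqref{eq:uv}, every form $\xi$ then becomes an equivariant class. Define $\phi^\Box_s,\psi^\Box_s\in H^1(C^{(\bmm)})$ by
\[
c_1(V_\Box)=Y_\Box+\sum_s(\psi^\Box_s\alpha_s-\phi^\Box_s\beta_s)+k_\Box\pt.
\]
Put $\phi^\xi_s=\sum_\Box\xi_\Box\phi_s^\Box$, $\psi^\xi_s=\sum_\Box\xi_\Box\psi_s^\Box$ and $\theta^\xi=\sum_s\phi^\xi_s\psi^\xi_s$. The middle K\"unneth component of $c_1(\CL_\xi)$ has square $-2\theta^\xi\pt$, so
\begin{equation}\label{eq:exp}
e^{zc_1(\CL_\xi)}=e^{z\xi}\Big(1+z\sum_s(\psi^\xi_s\alpha_s-\phi^\xi_s\beta_s)+(z\deg\xi-z^2\theta^\xi)\pt\Big).
\end{equation}
The logarithmic derivative of $(1-e^{-zt})/t$ in $t$ is $z\mathfrak B(zt)$. Hence \eqref{eq:chtilde} becomes
\begin{equation}\label{eq:desc}
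\begin{gathered}
\wt\ch_z(\pt)=E(z,\bY),\qquad
\wt\ch_z(\alpha_s)=z\sum_\Box E(z,Y_\Box)\phi^\Box_s,\qquad
\wt\ch_z(\beta_s)=z\sum_\Box E(z,Y_\Box)\psi^\Box_s,\\
\wt\ch_z(1)=z\sum_\Box E(z,Y_\Box)\Big(k_\Box+l_1\mathfrak B(zt_1)+l_2\mathfrak B(zt_2)-z\sum_s\phi^\Box_s\psi^\Box_s\Big).
\end{gathered}
\end{equation}

Let $\Lambda$ be the free exterior algebra on the symbols $\phi^\Box_s,\psi^\Box_s$, and let $\int_\Lambda$ extract the coefficient of $\prod_{s,\Box}\phi^\Box_s\psi^\Box_s$. For a Laurent series in $\bu$ over $\kk(\epsilon)$, let $\Res$ be the coefficient of $\prod_\Box u_\Box^{-1}$. Finally set
\[
\eu(\xi)=\xi^{\deg\xi+1-g}\exp(-\theta^\xi/\xi)\in\kk(\epsilon,\bu)\otimes\Lambda.
\]
Note that
\begin{equation}\label{eq:euu}
\eu(u_\Box)^{-1}=u_\Box^{-m_\Box-1}\prod_s\big(u_\Box+\phi_s^{u_\Box}\psi_s^{u_\Box}\big).
\end{equation}

\begin{lemma}\label{lem:sym}\leavevmode
\begin{enumerate}
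\item If $\xi$ has non-zero weight, then $e(R\pi_*\CL_\xi)$ is represented by $\eu(\xi)$.
\item For $f\in\kk(\epsilon)[[\bu]]\otimes\Lambda$ we have $\int_{C^{(\bmm)}}f=\Res\int_\Lambda f\prod_\Box\eu(u_\Box)^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:exp} and Grothendieck--Riemann--Roch,
\[
\ch(R\pi_*\CL_\xi)=e^\xi(\deg\xi+1-g-\theta^\xi)=(\deg\xi+1-2g)e^\xi+\sum_se^{\xi-\phi_s^\xi\psi_s^\xi}.
\]
The Euler class is therefore $\xi^{\deg\xi+1-2g}\prod_s(\xi-\phi^\xi_s\psi^\xi_s)=\eu(\xi)$.

(2) Passing to the generators $\phi_s^{u_\Box},\psi_s^{u_\Box}$ is a unitriangular substitution, so it preserves $\int_\Lambda$. These classes and $u_\Box$ come from the factor $C^{(m_\Box)}$. We may thus assume that there is a single factor $C^{(m)}$ and that $f$ is a monomial. By \eqref{eq:euu}, the right side is $1$ on the monomials $u^{m-|J|}\prod_{s\in J}\phi_s\psi_s$ with $J\subset\{1,\dots,g\}$, and $0$ on all others.

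For the left side, pull back along the map $C^m\to C^{(m)}$ of degree $m!$. The universal divisor becomes a sum of $m$ diagonals, so $u,\phi_s,\psi_s$ become the sums of $\pt,\alpha_s,\beta_s$ over the $m$ factors. A term in the expansion of $f$ has non-zero integral only if every factor receives one $\pt$ or one pair $\alpha_s\beta_s$. This forces $f$ to be one of the monomials above, and then there are $m!$ such terms, each of integral $1$.
\end{proof}

For an invertible symmetric matrix $Q$ indexed by $\lambda$, define the Gaussian average
\[
\mathbb E_Q(f)=(\det Q)^{-g}\int_\Lambda f\exp\Big(\sum_{s,\Box,\Box'}Q_{\Box\Box'}\phi^\Box_s\psi^{\Box'}_s\Big).
\]

\begin{lemma}[Wick's formula]\label{lem:wick}
The average of a monomial vanishes unless, for every $s$, it contains as many $\phi_s$ as $\psi_s$. For tuples of boxes $\mathbf i^s,\mathbf j^s$ of equal length,
\[
\mathbb E_Q\Big(\prod_s\prod_r\phi_s^{i^s_r}\psi_s^{j^s_r}\Big)=\prod_s\det\big((Q^{-1})_{\mathbf i^s,\mathbf j^s}\big).
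\]
\end{lemma}

\begin{proof}
The vanishing holds for degree reasons. The average factors over $s$, so let $g=1$. Taking $\sum_{\Box'}Q_{\Box\Box'}\psi^{\Box'}$ as new generators absorbs the factor $\det Q$ and, by multilinearity, reduces us to the identity matrix. In that case both sides are alternating in $\mathbf i$ and in $\mathbf j$. Both vanish unless the two tuples have the same entries, and both equal $1$ when $\mathbf i=\mathbf j$ has distinct entries.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We need the following solution of the deformed Bethe equations. Its construction is purely algebraic and is given in Section \ref{sec:bethe}.

\begin{proposition}\label{prop:bethe}
There is a tuple $\wt\bY$ with entries in $\kk[\epsilon][[\bp]]$ such that:
\begin{enumerate}
\item $\mathrm{sp}\,\xi(\wt\bY)\neq0$ for every form $\xi$ occurring in \eqref{eq:Neps};
\item $u_\Box(\wt\bY)$ vanishes at $\bp=0$ and $\wt F_\Box(\wt\bY)=p_\Box$ for every $\Box\in\lambda$;
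\item $\mathrm{sp}\,\wt\bY=\bY^\lambda$.
\end{enumerate}
\end{proposition}

Let $\mathcal A$ be the localization of $\kk[\epsilon][[\bp]]$ at the kernel of $\mathrm{sp}$, so that $\mathrm{sp}$ extends to $\mathcal A\to\kk((p))$. By (1) the $\xi(\wt\bY)$ are units of $\mathcal A$, and so $\wt M(\wt\bY)$ has entries in $\mathcal A$. Logarithmic differentiation of the equations in (2) shows that
\[
\big(p_\Box\,\partial\wt Y_{\Box'}/\partial p_\Box\big)_{\Box,\Box'}
\]
is its inverse. Hence $\det\wt M(\wt\bY)$ is a unit of $\mathcal A$ too. Let $\mathcal R$ be the ring obtained from $\kk[\epsilon,\bY]$ by inverting the forms $\xi$ of \eqref{eq:Neps} and then $\det\wt M$. Define derivations $\wt\nabla_\Box$ of $\mathcal R$ like $\nabla_\Box$, with $\wt M$ in place of $M$. We conclude that for every $P\in\mathcal R$ the function $P|_{\epsilon=0}$ is regular at $\bY^\lambda$, and that
\begin{equation}\label{eq:eval}
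\mathrm{sp}\,P(\wt\bY)=P|_{\epsilon=0}(\bY^\lambda),\qquad
p_\Box\frac{\partial}{\partial p_\Box}P(\wt\bY)=(\wt\nabla_\Box P)(\wt\bY).
\end{equation}

We use Lagrange inversion in Good's form \cite{Go,Ge}. Suppose that each $G_\Box$ is $u_\Box$ times an invertible power series in $\bu$, over a field of characteristic zero. Then the system $G_\Box(\bu)=q_\Box$ has a unique power series solution $\bu(\bq)$ without constant term. If $R\prod_\Box u_\Box$ is a power series, then
\begin{equation}\label{eq:good}
\sum_{\bmm\geq0}\bq^{\bmm}\Res\big(R\,\mathbf G^{-\bmm}\big)=\frac{R}{\det(\partial\log G_{\Box'}/\partial u_\Box)}\bigg|_{\bu=\bu(\bq)}.
\end{equation}

\begin{proposition}\label{prop:master}
Let $f\in\kk[\bY]\otimes\Lambda$, and define $I_\lambda(f)$ by \eqref{eq:I} with $f$ in place of $\wt\tau$. Then
\[
I_\lambda(f)=P(\wt\bY),\qquad\text{where }\ P=\wt A^{g-1}\wt B_1^{l_1}\wt B_2^{l_2}\,\mathbb E_{\wt M}(f)\in\mathcal R.
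\]
\end{proposition}

\begin{proof}
By \eqref{eq:Weps}, \eqref{eq:Neps} and Lemma \ref{lem:sym}, the integral over $C^{(\bmm)}$ is the residue of $\int_\Lambda f\prod_\xi\eu(\xi)^{-\mu_\xi}$. The definitions of $\eu(\xi)$ and $\deg\xi$ give
\[
\prod_\xi\eu(\xi)^{-\mu_\xi}=\wt{\mathbf F}^{-\bk}\,\wt B_1^{l_1}\wt B_2^{l_2}\Big(\prod_\xi\xi^{\mu_\xi}\Big)^{g-1}
\exp\Big(\sum_{s,\Box,\Box'}\wt M_{\Box\Box'}\phi^\Box_s\psi^{\Box'}_s\Big).
\]
Hence that integral equals $\Res\big(P\cdot\det\wt M\cdot\wt{\mathbf F}^{-\bk}\big)$.

Let $\bk^0$ be the value of $\bk$ at $\bmm=0$, and put
\begin{equation}\label{eq:G}
q_{ij}=\prod_{j\leq j'<\lambda_i}p_{ij'},\qquad
G_{ij}=\prod_{j\leq j'<\lambda_i}\wt F_{ij'}=\prod_\xi\xi^{\mu_\xi\,\partial\xi/\partial u_{ij}}.
\end{equation}
Then $\bp^{\bk}=\bp^{\bk^0}\bq^{\bmm}$ and $\wt{\mathbf F}^{\bk}=\wt{\mathbf F}^{\bk^0}\mathbf G^{\bmm}$. With $R=P\cdot\det\wt M\cdot\wt{\mathbf F}^{-\bk^0}$ we obtain
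\[
I_\lambda(f)=\bp^{\bk^0}\sum_{\bmm}\bq^{\bmm}\Res\big(R\,\mathbf G^{-\bmm}\big).
\]
All forms in $\N_\epsilon$ other than the $u_\Box$ are invertible in $\kk(\epsilon)[[\bu]]$. So $G_\Box/u_\Box$ is invertible there. Moreover $R$ is the integrand for $\bmm=0$, so $R\prod_\Box u_\Box$ is a power series by \eqref{eq:euu}. Thus \eqref{eq:good} applies, and by Proposition \ref{prop:bethe}(2) the point $\bu(\bq)$ is $\wt\bY$. The determinant in \eqref{eq:good} is $\det\wt M$, because $\bu$ and $\log\mathbf G$ arise from $\bY$ and $\log\wt{\mathbf F}$ by unitriangular substitutions. Finally, $\wt{\mathbf F}^{-\bk^0}(\wt\bY)$ cancels $\bp^{\bk^0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Expand $\wt\tau$ using \eqref{eq:desc}. Each factor $\wt\ch_{x_r}(1)$ is $x_r$ times a sum of $g+2$ terms: the term containing $k_\Box$, the term containing $\mathfrak B$, and for each $s$ the term containing $\phi_s\psi_s$. Place $r$ in $S_{-1}$, $S_0$ or $S_s$ according to the term chosen.

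In \eqref{eq:I}, a factor $k_\Box$ can be replaced by the operator $p_\Box\partial/\partial p_\Box$ applied to the whole series. After this replacement the insertion no longer depends on $\bmm$. Proposition \ref{prop:master} applies to each of its coefficients, and by \eqref{eq:eval} the operator becomes $\wt\nabla_\Box$.

If $\alpha_s$ and $\beta_s$ occur a different number of times in $\tau$, all averages vanish by Lemma \ref{lem:wick}. Otherwise take $\tau$ as in \eqref{eq:tau}. The part of the insertion that involves $\phi_s$ and $\psi_s$ is
\[
\sum_{\mathbf i,\mathbf j,\mathbf h}\ \prod_{r=1}^{c_s}z^s_rw^s_rE(z^s_r,Y_{i_r})E(w^s_r,Y_{j_r})\,\phi_s^{i_r}\psi_s^{j_r}
\prod_{r\in S_s}\big(-x_rE(x_r,Y_{h_r})\,\phi_s^{h_r}\psi_s^{h_r}\big).
\]
Lemma \ref{lem:wick} turns it into $(\mathbf z^s,\mathbf w^s;\mathbf x_{S_s})$, formed with $\wt M$.

Hence $I_\lambda(\wt\tau)$ is the value at $\wt\bY$ of the expression \eqref{eq:form}, formed with $\wt M,\wt\nabla,\wt A,\wt B_1,\wt B_2$. The coefficients of this expression lie in $\mathcal R$, and at $\epsilon=0$ it is $\langle\tau\rangle^{\mathrm{form}}_d$ by Lemma \ref{lem:N}. The formal bracket is therefore regular at $\bY^\lambda$, and by \eqref{eq:eval} its value there is $\mathrm{sp}\,I_\lambda(\wt\tau)$. Proposition \ref{prop:loc} completes the proof.
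\end{proof}

\section{Construction of the Bethe roots}\label{sec:bethe}

From Section \ref{sec:main} we use only the definition \eqref{eq:G}. It shows that the system $\wt F_\Box=p_\Box$ is equivalent to the system $G_\Box=q_\Box$.

\subsection{A change of variables}
For $(i,j)\in\lambda$ put
\[
\rho_{ij}=u_{ij}/v_{i+1,j},
\]
with the conventions that $v_{i+1,j}=1$ if $(i+1,j)\notin\lambda$, and $\rho_{-1,j}=0$. For $(i,j)\in\lambda^+$ we then have $(v_{ij}+u_{i-1,j})/v_{ij}=1+\rho_{i-1,j}$. By \eqref{eq:uv},
\begin{equation}\label{eq:v}
v_{ij}=\epsilon+\sum_{j'\leq j}(u_{ij'}-u_{i-1,j'}).
\end{equation}
So, apart from $u_{ij}$ itself, the forms of $\N_\epsilon-\N^{\mov}$ that contain the variable $u_{ij}$ are the following, whenever they are defined:
\begin{itemize}
\item $v_{ij'}$ and $v_{ij'}+u_{i-1,j'}$ for $j'\geq j$, with coefficient $1$;
\item $v_{i+1,j'}$ for $j'\geq j$ and $v_{i+1,j'}+u_{ij'}$ for $j'>j$, with coefficient $-1$.
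\end{itemize}
Thus \eqref{eq:G} reads
\begin{equation}\label{eq:Grho}
G_{ij}\prod_{j\leq j'<\lambda_i}(1+\rho_{i-1,j'})=U_{ij}(\bu)\,\rho_{ij}\prod_{j<j'<\lambda_{i+1}}(1+\rho_{ij'}).
\end{equation}
Here $U_{ij}\in\kk(\bu)$ is the contribution of $\N^{\mov}$, which is regular and non-zero at $\bu=0$.

We can recover $\bu$ from $\rho$. With $v_{i,-1}=\epsilon$, the equations \eqref{eq:v} are equivalent to $v_{ij}+u_{i-1,j}=v_{i,j-1}+u_{ij}$. Hence
\begin{equation}\label{eq:rec}
u_{ij}=\rho_{ij}\,v_{i+1,j}\quad\text{on }\lambda,\qquad
v_{ij}=\frac{v_{i,j-1}+u_{ij}}{1+\rho_{i-1,j}}\quad\text{on }\lambda^+.
\end{equation}
This is a recursion if we run through the rows from bottom to top, each from left to right. For free variables $\rho$ it defines rational functions $u_\Box(\rho)\in\rho_\Box\cdot\mathbb Z[\epsilon][[\rho]]$ and $v_\Box(\rho)$, which satisfy \eqref{eq:v} and whose denominators are products of factors $1+\rho_\Box$. In view of \eqref{eq:Grho}, the system $G_\Box=q_\Box$ takes the form
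\begin{equation}\label{eq:fix}
\rho_\Box=q_\Box\,\Gamma_\Box(\rho),\qquad
\Gamma_{ij}(\rho)=\frac{\prod_{j\leq j'<\lambda_i}(1+\rho_{i-1,j'})}{U_{ij}(\bu(\rho))\prod_{j<j'<\lambda_{i+1}}(1+\rho_{ij'})}.
\end{equation}
The rational function $\Gamma_\Box$ is a unit of $\kk[\epsilon][[\rho]]$. In particular, no division by $\epsilon$ occurs.

\subsection{Proof of Proposition \ref{prop:bethe} and Theorem \ref{thm:roots}}

\begin{proof}[Existence]
Iterating \eqref{eq:fix} from $\rho=0$ converges in $\kk[\epsilon][[\bp]]$ to a solution in which $\rho_\Box$ is $q_\Box$ times a unit. Define $\wt\bY$ by $\bu=\bu(\rho)$ and \eqref{eq:uv}. Then $\bu$ vanishes at $\bp=0$.

To prove part (1) of the proposition, apply $\mathrm{sp}$. The forms in $\N^{\mov}$ have non-zero constant term. For the others, let $N_{ij}$ be the number of boxes $(i',j')\in\lambda$ with $i'\geq i$ and $j'\geq j$. We claim that
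\[
\nu(u_{ij})=N_{ij}\quad\text{on }\lambda,\qquad\nu(v_{ij})=N_{ij}\quad\text{on }\lambda^+.
\]
We argue by induction along \eqref{eq:rec}. Since $\nu(\rho_{ij})=\lambda_i-j>0$, we get $\nu(u_{ij})=\lambda_i-j+N_{i+1,j}=N_{ij}$. The term $v_{i,j-1}$ is either zero or of valuation $N_{i,j-1}>N_{ij}$, so $\nu(v_{ij})=N_{ij}$ as well. Thus $u_{ij}$, $v_{ij}$ and $v_{ij}+u_{i-1,j}=(1+\rho_{i-1,j})v_{ij}$ are all non-zero, which proves (1).

In particular, no form of $\N_\epsilon$ vanishes at $\wt\bY$. We may therefore evaluate \eqref{eq:Grho} there, and comparison with \eqref{eq:fix} gives $G_\Box=q_\Box$. This proves (2). Every linear factor in \eqref{eq:F} is, up to sign, a form of $\N$. So (1), (2) and Lemma \ref{lem:N} show that $\mathrm{sp}\,\wt\bY$ is an admissible solution of the Bethe equations over $\kk[[p]]$ with the required constant terms. Part (3) will follow from uniqueness.
\end{proof}

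\begin{proof}[Uniqueness]
Set $\epsilon=0$, and let $\bY$ be an admissible solution over $K$ with all $\nu(u_\Box)>0$. Admissibility gives $v_{ij}\neq0$, so the $\rho_{ij}\in K$ are defined. Every term of \eqref{eq:Grho} is regular at $\bY$, with $G_{ij}=p^{\lambda_i-j}$ and $\nu(U_{ij})=0$. Running through the rows from top to bottom, each from right to left, we deduce from \eqref{eq:Grho} that $\nu(\rho_{ij})=\lambda_i-j>0$. Consequently $\bu=\bu(\rho)$, and $\rho$ solves \eqref{eq:fix} with $q_{ij}=p^{\lambda_i-j}$.

Let $\rho'$ come from a second such solution. The $\Gamma_\Box$ are rational functions over $\kk$ that are regular at the origin, so \eqref{eq:fix} yields
\[
\min_\Box\nu(\rho_\Box-\rho'_\Box)\geq1+\min_\Box\nu(\rho_\Box-\rho'_\Box).
\]
Hence $\rho=\rho'$, and the two solutions coincide.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths, J.~Harris: \emph{Geometry of algebraic curves, I}. Springer (1985).
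\bibitem{BZ} F.~Benini, A.~Zaffaroni: \emph{Supersymmetric partition functions on Riemann surfaces}. arXiv:1605.06120.
\bibitem{Fu} W.~Fulton: \emph{Intersection theory}, second edition. Springer (1998).
\bibitem{Ge} I.~Gessel: \emph{A combinatorial proof of the multivariable Lagrange inversion formula}. J. Combin. Theory Ser. A \textbf{45} (1987), 178--195.
\bibitem{Go} I.~J.~Good: \emph{Generalizations to several variables of Lagrange's expansion, with applications to stochastic processes}. Proc. Cambridge Philos. Soc. \textbf{56} (1960), 367--380.
\bibitem{GP} T.~Graber, R.~Pandharipande: \emph{Localization of virtual classes}. Invent. Math. \textbf{135} (1999), 487--518.
\bibitem{GLMRS} M.~Graffeo, P.~Lella, S.~Monavari, A.~T.~Ricolfi, A.~Sammartano: \emph{The geometry of double nested Hilbert schemes of points on curves}. arXiv:2310.09230.
\bibitem{Mac} I.~G.~Macdonald: \emph{Symmetric products of an algebraic curve}. Topology \textbf{1} (1962), 319--343.
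\bibitem{MO} A.~Marian, D.~Oprea: \emph{Virtual intersections on the Quot scheme and Vafa--Intriligator formulas}. Duke Math. J. \textbf{136} (2007), 81--113.
\bibitem{Mo1} S.~Monavari: \emph{Double nested Hilbert schemes and the local stable pairs theory of curves}. Compos. Math. \textbf{158} (2022), 1799--1849.
\bibitem{Mo2} S.~Monavari: \emph{The refined local Donaldson--Thomas theory of curves}. arXiv:2506.14359.
\bibitem{OSX} R.~Ontani, S.~Sinha, W.~Xu: \emph{Intersection theory of Hyperquot schemes on curves}. arXiv:2512.00578.
\bibitem{PT} R.~Pandharipande, R.~P.~Thomas: \emph{Curve counting via stable pairs in the derived category}. Invent. Math. \textbf{178} (2009), 407--447.
\bibitem{Sch} M.~Schimpf: \emph{Stable pairs on local curves and Bethe roots}. arXiv:2409.09508.
\bibitem{Si} B.~Siebert: \emph{Virtual fundamental classes, global normal cones and Fulton's canonical classes}. In: Frobenius manifolds, Aspects Math. E36, Vieweg (2004), 341--358.
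\end{thebibliography}
\end{document}
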